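\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
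\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{oq}{Open Question}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Coefficient Criteria on Finite Gap Sets]{Coefficient Criteria for the Szeg\H{o} Class\\ and the Szeg\H{o} Condition on Finite Gap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fre$ be a finite gap set and $R$ the monic polynomial whose zeros are its band edges. We describe the Szeg\H{o} class of $\fre$ by conditions on the Jacobi parameters alone. A Jacobi matrix, $J$, belongs to it if and only if $R(J)$ is bounded above by a summable diagonal matrix and
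\[
\limsup \frac{a_1\cdots a_n}{\ca(\fre)^n}>0
\]
Equivalently, its distance to the isospectral torus is square summable and one explicit sequence for each band edge lies in $\ell^1+\partial\ell^2$. We also give a necessary and sufficient criterion for the Szeg\H{o} condition by itself, with no assumption on the spectrum outside $\fre$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about recognizing, from their Jacobi parameters, the measures that obey a Szeg\H{o} condition on a finite gap set,
\begin{equation}\label{1.1}
\fre=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j]=\{x\mid R(x)\le 0\}\qquad
R(x)=\prod_{j=1}^{\ell+1}(x-\alpha_j)(x-\beta_j)
\end{equation}
where $\alpha_1<\beta_1<\dots<\beta_{\ell+1}$. The letter $E$ always stands for one of the $2\ell+2$ band edges. Throughout, $J$ is a bounded Jacobi matrix on $\ell^2(\bbN)$,
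\[
(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}\qquad a_n>0,\quad u_0=0
\]
with spectral measure $d\mu=w\,dx+d\mu_{\rm s}$ and orthonormal polynomials $p_n$.

The model is Szeg\H{o}'s theorem on the unit circle: $\log w$ is integrable exactly when the Verblunsky coefficients are square summable. One side of this equivalence involves only the measure, the other only the coefficients, and there is no side hypothesis. The finite gap theorem has a different shape. With $A_n=a_1\cdots a_n/\ca(\fre)^n$ and $\bar A=\limsup A_n$, it relates
\begin{itemize}
\item[(i)] the Szeg\H{o} condition, $\int_\fre\log w(x)\dist(x,\bbR\setminus\fre)^{-1/2}\,dx>-\infty$;
\item[(ii)] the Blaschke condition, that $\sigma_\ess(J)=\fre$ and the eigenvalues off $\fre$ obey $\sum_k\dist(x_k,\fre)^{1/2}<\infty$;
\item[(iii)] the Widom condition, $0<\inf A_n\le\sup A_n<\infty$.
\end{itemize}
The Szeg\H{o} class, $\Sz(\fre)$, consists of the $J$ obeying (i) and (ii).

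\begin{theorem}[Christiansen--Simon--Zinchenko {\cite[Thm.~4.1]{CSZ2}}]\label{T1.1}
If $\sigma_\ess(J)=\fre$ and two of the conditions {\rm(i)--(iii)} hold, then all three hold.
\end{theorem}

This builds on Widom \cite{Wid} and Peherstorfer--Yuditskii \cite{PY} and, for one interval, on Killip--Simon \cite{KS} and Simon--Zlato\v{s} \cite{SZ}. Later work enlarged the class of sets. Christiansen \cite{Chr} treated Parreau--Widom sets, and Alpan--Zinchenko \cite{AZ} recently made the Parreau--Widom property a fourth condition, any three implying the remaining one. In these results, one must already know the spectral condition (ii) in order to get (i) from the parameters. Conditions on the parameters alone are available on either side of $\Sz(\fre)$. Frank--Simon \cite{FS} showed that $\Sz(\fre)$ contains all $\ell^1$ perturbations of a point of the isospectral torus, $\calT_\fre$. Yuditskii \cite{Yud}, extending Damanik--Killip--Simon \cite{DKS}, characterized the strictly larger Killip--Simon class.

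In Section~\ref{s5}, we prove two descriptions of $\Sz(\fre)$ itself. The first replaces (ii) by an inequality for the band matrix $R(J)$:
\begin{itemize}
\item[(ii$'$)] $R(J)\le Q$ for some $Q=\diag(q_n)$ with $q_n\ge0$ and $\sum q_n<\infty$.
\end{itemize}
This is strictly weaker than (ii). Nevertheless, Theorem~\ref{T1.1} remains true with (ii$'$) in place of (ii), and for every bounded $J$,
\begin{equation}\label{1.2}
J\in\Sz(\fre)\quad\Leftrightarrow\quad\text{(ii$'$) holds and }\bar A>0
\end{equation}
The second description uses the sequence space
\begin{equation}\label{1.3}
\calX=\ell^1+\partial\ell^2=\{s+\partial t\mid s\in\ell^1,\ t\in\ell^2\}\qquad(\partial t)_n=t_{n+1}-t_n
\end{equation}
It says that $J\in\Sz(\fre)$ if and only if the local distance from $J$ to $\calT_\fre$ is square summable and $2\ell+2$ explicit sequences, the effective potentials at the band edges, lie in $\calX$.

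In Section~\ref{s6}, we drop all assumptions on the spectrum outside $\fre$ and characterize (i) by itself. The criterion is a sum over sites and scales of nonnegative terms that measure the failure of $J$ to be reflectionless. It covers other weights, and many sets with infinitely many gaps, but the weight has to live on an open set. So we do not settle the following.

\begin{oq}
Is there a comparable criterion when $\fre$ is a nowhere dense Parreau--Widom set?
\end{oq}

We next fix some notation. We write $z=x+iy$, and $C,c$ denote positive constants. The equilibrium measure and Green's function of $\fre$ are $\rho_\fre$ and $G_\fre$. In the gaps, $G_\fre'=P/\sqrt R$, where $\sqrt R\sim z^{\ell+1}$ at infinity, $P(z)=\prod_{j=1}^\ell(z-\xi_j)$, and $\xi_j$ is the point where $G_\fre$ attains its maximum over the $j$th gap.

For a sequence $u$, put $\bu_n=(u_{n+1},a_nu_n)^t$. Solutions of the eigenvalue equation obey
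\[
\bu_n=T_n(z)\bu_{n-1}\qquad T_n(z)=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix}\qquad\det T_n=1
\]
For $z\notin\bbR$, let $u^+$ be the solution decaying at $+\infty$. Let $u^-_n=p_{n-1}$, so that $\bu_0^-=(1,0)^t$; for a two-sided matrix, let $u^-$ decay at $-\infty$ instead. Then $\bu_n^\pm$ is parallel to $(\mp m_n^\pm,1)^t$, where the $m_n^\pm$ are Herglotz functions. Here $m_n^+$ is the $m$-function of the $n$-times stripped matrix, $J^{(n)}$, and $m=m_0^+$ is that of $J$. The entries of $G=(J-z)^{-1}$ are
\begin{equation}\label{1.4}
G_{jk}=u_j^-u_k^+/\det(\bu^+,\bu^-)\qquad j\le k
\end{equation}
We'll often use the symmetric matrix Herglotz function
\begin{equation}\label{1.5}
\begin{split}
M_n&=\begin{pmatrix}G_{n+1,n+1}&a_nG_{n,n+1}-\frac12\\a_nG_{n,n+1}-\frac12&a_n^2G_{nn}\end{pmatrix}\\
&=\frac1{m_n^++m_n^-}\begin{pmatrix}m_n^+m_n^-&\frac12(m_n^+-m_n^-)\\\frac12(m_n^+-m_n^-)&-1\end{pmatrix}
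\end{split}
\end{equation}
It obeys $\det M_n=-\frac14$ and $M_n=T_nM_{n-1}T_n^t$.

Lower bounds on $w$ will come from the following inequality. For any $\zeta_n\in\bbC_+$ and any continuous $\phi\ge0$ of compact support,
\begin{equation}\label{1.6}
-\int\phi\log(\pi w)\,dx\le\liminf_{n\to\infty}\int\phi\log\frac{|p_n+\zeta_na_np_{n-1}|^2}{\Ima\zeta_n}\,dx
\end{equation}
To see this, replace $m_n^+$ by the constant $\zeta_n$ in the continued fraction for $m$. The resulting rational Herglotz functions converge to $m$, and their imaginary parts on $\bbR$ are $\Ima\zeta_n/|p_n+\zeta_na_np_{n-1}|^2$. So \eqref{1.6} is the weak upper semicontinuity of entropy, used as in \cite{KS}.

Here is the plan. Section~\ref{s2} defines the band edge potentials and proves a sum rule relating them to $A_n$. Section~\ref{s3} has two results on eigenvalues. Section~\ref{s4} shows that the right side of \eqref{1.2} forces square summable approach to the torus. Section~\ref{s5} combines these to describe $\Sz(\fre)$. Section~\ref{s6}, which is independent of Sections~\ref{s2}--\ref{s5}, treats the Szeg\H{o} condition alone.

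%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Band Edge Potentials}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we attach a sequence to each band edge and show that, together, these sequences determine $\log A_n$ up to a bounded error.

We need some standard facts about $\calT_\fre$, the set of two-sided reflectionless Jacobi matrices with spectrum $\fre$; see \cite{CSZ1} and \cite[Chs.~8--9]{Tes}. For $K\in\calT_\fre$, the sequence $A_n(K)$ is bounded above and away from zero. The matrix $L_n=\sqrt R\,M_n$ is a real polynomial in $z$, with
\begin{equation}\label{2.1}
\det L_n=-\tfrac14R\qquad(L_n)_{22}=-a_n^2\prod_{j=1}^\ell(z-\lambda_j)\qquad\lambda_j\in[\beta_j,\alpha_{j+1}]
\end{equation}
Let $\hat\lambda_j$ be the point above $\lambda_j$ on the Riemann surface of $\sqrt R$ at which $\sqrt R=2(L_n)_{12}$. It lies on the circle above the $j$th closed gap. For fixed $n$, the $\hat\lambda_j$ identify $\calT_\fre$ with the product of these circles, and all Jacobi parameters are real analytic functions of them.

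Conversely, $L_n$ is the polynomial part of $\sqrt R\,M_n$ at infinity. Hence the $\hat\lambda_j$ are smooth functions of the $a_k,b_k$ with $|k-n|\le\ell+1$.

Since the zeros of $R$ are simple, $L_n(E)$ has rank one. So there is a real solution $\psi=\psi(E;K)$ of $K\psi=E\psi$, unique up to sign, with
\begin{equation}\label{2.2}
P(E)L_n(E)=-|P(E)|\,\bpsi_n\bpsi_n^t\qquad\psi_n^2=\prod_{j=1}^\ell|E-\lambda_j|
\end{equation}
Locally, it is smooth in $K$. By compactness, $\|\bpsi_n\|$ is bounded above and away from zero.

\begin{definition}
A \emph{shadow} of $J$ is a sequence $K_n\in\calT_\fre$ for which
\begin{equation}\label{2.3}
d_n=\sum_{k\ge1,\,|k-n|\le\ell+2}|a_k-a_k(K_n)|+|b_k-b_k(K_n)|
\end{equation}
is square summable.
\end{definition}

Fix a shadow. We write $O(\veps_n)$ for a term bounded by a fixed $\ell^2$ sequence, and $O(\veps_n^2)$ for one bounded by a fixed $\ell^1$ sequence. By the above, in the coordinates based at $n$, the distance from $K_{n-1}$ to $K_n$ is at most $C(d_{n-1}+d_n)$ for large $n$. We choose the signs recursively so that $\bpsi_n(E;K_{n-1})-\bpsi_n(E;K_n)$ obeys the same bound. The \emph{band edge potential} at $E$ is
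\begin{equation}\label{2.4}
v_n(E)=\Psi_n\,((J-E)\Psi)_n\qquad\Psi_n=\psi_n(E;K_n)
\end{equation}
The sequence $\Psi$ is bounded and, for large $n$,
\begin{equation}\label{2.5}
|((J-E)\Psi)_n|\le C(d_{n-1}+d_n+d_{n+1})
\end{equation}

For any sequence $u$, with $e=(J-E)u$ and $T_n=T_n(E)$, we have
\begin{equation}\label{2.6}
\bu_n-T_n\bu_{n-1}=(e_n/a_n,0)^t\qquad u_ne_n=\det(\bu_n,T_n\bu_{n-1})
\end{equation}
Apply this to $\Psi$ and expand the determinant. For any vectors $\bx_n=\bPsi_n+O(\veps_n)$, we get
\begin{equation}\label{2.7}
\det(\bx_n,T_n\bx_{n-1})=v_n(E)+\tau_n-\tau_{n-1}+O(\veps_n^2)
\end{equation}
where $\tau_n=\det(\bx_n,\bPsi_n)$ is square summable.

\begin{theorem}[Band edge sum rule]\label{T2.1}
Let $\kappa_E=|P(E)|/R'(E)$. For any shadow of $J$,
\begin{equation}\label{2.8}
\sup_N\,\biggl|\log A_N-\sum_E\kappa_E\sum_{n=1}^Nv_n(E)\biggr|<\infty
\end{equation}
\end{theorem}

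\begin{remark}
The total drift of $K_n$ along the torus can be infinite. The main point is \eqref{2.10}, which shows that the drift contributes only an exact differential.
\end{remark}

\begin{proof}
We begin with two identities on $\calT_\fre$. By \eqref{2.2}, the rational function $PL_n/R$ has residue $-\kappa_E\bpsi_n\bpsi_n^t$ at $E$. At infinity, it behaves like $M_n(\infty)/z$. Thus,
\begin{equation}\label{2.9}
\sum_E\kappa_E\psi_n^2=0\qquad2a_n\sum_E\kappa_E\psi_n\psi_{n+1}=1
\end{equation}

Extend $G_\fre$ to the second sheet as an odd function. It is then smooth on the circles above the gaps, with differential $P\,dz/\sqrt R$. Put
\[
h_n(K)=\log a_n-\tfrac12\sum_{j=1}^\ell G_\fre(\hat\lambda_j)
\]
with the $\hat\lambda_j$ based at $n$. If a dot denotes the derivative along any curve in $\calT_\fre$, we claim that
\begin{equation}\label{2.10}
\sum_E\kappa_E\det(\dot{\bpsi}_n,\bpsi_n)=-\dot h_n
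\end{equation}
By continuity, we may suppose that no $\lambda_j$ is a band edge. With $L=L_n$, consider the rational function
\[
\frac PR\biggl(L_{12}\frac{\dot L_{22}}{L_{22}}-\dot L_{12}\biggr)
\]
By \eqref{2.2}, its residue at $E$ is $\kappa_E\det(\dot{\bpsi}_n,\bpsi_n)$. Its residue at $\lambda_j$ is $-\frac12\dot\lambda_j(P/\sqrt R)(\hat\lambda_j)$. Since $L_{12}=-\frac12z^{\ell+1}+O(z^\ell)$, it behaves like $-\dot a_n/(a_nz)$ at infinity. Summing the residues gives \eqref{2.10}.

Now let $T(E;a,b)$ be the transfer matrix with parameters $a,b$. For $K'$ near $K$, with matching signs of $\psi$, define
\[
\begin{split}
\Theta(K,K',a,b)={}&\sum_E\kappa_E\det\bigl(\bpsi_1(E;K'),T(E;a,b)\bpsi_0(E;K)\bigr)\\
&-\log\frac a{\ca(\fre)}+h_1(K')-h_0(K)
\end{split}
\]
This is smooth near the compact connected manifold where $K'=K$, $a=a_1(K)$, and $b=b_1(K)$. On that manifold, the derivatives in $K$ and $K'$ vanish by \eqref{2.10}. The derivatives in $b$ and $a$ are $\sum\kappa_E\psi_1^2$ and $2\sum\kappa_E\psi_1\psi_2-1/a$, and they vanish by \eqref{2.9}. So $\Theta$ is constant on the manifold, where it equals $h_1-h_0-\log(a_1/\ca(\fre))$. Summing over the shifts of $K$ and using that $\log A_n(K)$ is bounded, we see that the constant is zero.

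Thus, $\Theta$ vanishes to second order on the manifold. Evaluate it at $(K_{n-1},K_n,a_n,b_n)$, with the origin moved to $n-1$. The result is $O(\veps_n^2)$. Summing over $n$ and using \eqref{2.7} with $\bx_n=\bpsi_n(E;K_n)$ yields \eqref{2.8}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalues and Diagonal Bounds}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section has one result that uses the Blaschke condition and one that produces it. The first, applied to $H=-R(J)$, shows that (ii) implies (ii$'$).

\begin{theorem}\label{T3.1}
Let $H$ be a bounded real symmetric band matrix on $\ell^2(\bbN)$. Suppose its negative spectrum consists of eigenvalues $\nu_k$ with $\sum|\nu_k|^{1/2}<\infty$. Then $H\ge-\diag(q_n)$ for some nonnegative $q\in\ell^1$.
\end{theorem}

\begin{remark}
The idea of matching intervals of length $L$ with eigenvalues of size $L^{-2}$ is taken from Damanik--Remling \cite{DR}, who use it for Schr\"odinger operators.
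\end{remark}

\begin{proof}
Extend $H$ by zero to $\ell^2(\bbZ)$. We may suppose it is not nonnegative. For $x\in\bbR$, let $\varrho(x)$ be the supremum of all $L$ such that $\langle u,Hu\rangle\ge-L^{-2}\|u\|^2$ for every $u$ supported in $(x-L,x+L)$. Then $\|H\|^{-1/2}\le\varrho<\infty$ and $|\varrho(x)-\varrho(x')|\le|x-x'|$.

Let $s(x)=2\int_0^xdt/\varrho(t)$. Let $\chi_k=\cos(\frac\pi2(s-k))$ where $|s-k|\le1$, and $\chi_k=0$ elsewhere, so that $\sum\chi_k^2=1$. If $s(x_k)=k$, then on the support of $\chi_k$ we have $\varrho\asymp\varrho(x_k)$ and $|x-x_k|\le(e^{1/2}-1)\varrho(x_k)<\frac23\varrho(x_k)$. For real $u$, the IMS localization formula gives
\[
\begin{split}
\langle u,Hu\rangle&=\sum_k\langle\chi_ku,H\chi_ku\rangle+\tfrac12\sum_{n,n'}H_{nn'}u_nu_{n'}\sum_k(\chi_k(n)-\chi_k(n'))^2\\
&\ge-C\sum_n\varrho(n)^{-2}u_n^2
\end{split}
\]

It remains to bound $\sum\varrho(n)^{-2}$ over an arbitrary finite set of $n$. For each $n$, there is a unit vector supported within $2\varrho(n)$ of $n$ on which the form of $H$ is below $-(2\varrho(n))^{-2}$. Let $I_n$ be the interval with center $n$ and radius $2\varrho(n)$ plus the band width of $H$. Select disjoint intervals $I_{n_i}$ greedily, shortest first. The corresponding vectors are orthogonal and $H$-orthogonal, so by the min-max principle,
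\[
\sum_i\frac1{2\varrho(n_i)}\le\sum_k|\nu_k|^{1/2}
\]
Each $I_n$ meets some $I_{n_i}$ with $\varrho(n_i)\le\varrho(n)$, and then $\varrho(n)\ge\max(\varrho(n_i),c|n-n_i|)$. So the $n$ attached to a given $i$ contribute at most $C/\varrho(n_i)$ to $\sum\varrho(n)^{-2}$.
\end{proof}

\begin{theorem}\label{T3.2}
If $J$ has a shadow with $v(E)\in\calX$ for every $E$, then {\rm(ii)} holds.
\end{theorem}

\begin{proof}
All right limits of $J$ lie in $\calT_\fre$, and $\sigma_\ess(J)$ is the union of their spectra \cite{LS}. So $\sigma_\ess(J)=\fre$, and we need only control the eigenvalues near one edge, $E$.

We first put the transfer matrices of $K\in\calT_\fre$ in a normal form. Write $L_n(E)=\varsigma\bpsi_n\bpsi_n^t$ with $\varsigma=\pm1$. If $B_n=(\bpsi_n,\bphi_n)$ has determinant one, then by \eqref{2.1}, the $22$ entry of $B_n^{-1}L_n'(E)(B_n^{-1})^t$ is $-\frac14\varsigma R'(E)\ne0$. So exactly one choice of $\bphi_n$ makes this matrix diagonal, and it depends smoothly on $K$. With this choice,
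\begin{equation}\label{3.1}
B_n^{-1}T_n(E)B_{n-1}=\begin{pmatrix}1&t_n\\0&1\end{pmatrix}\qquad t_n=-\frac{4\psi_n^2}{R'(E)}
\end{equation}
To get the value of $t_n$, differentiate $L_n=T_nL_{n-1}T_n^t$ at $E$ and use $\det(\bpsi_n,T_n'\bpsi_{n-1})=-\psi_n^2$. In the new frames, the off-diagonal entry reads $0=-\frac14\varsigma R'(E)t_n-\varsigma\psi_n^2$.

Returning to $J$, use at site $n$ the frame $B_n$ of $K_n$, and let $B_0=1$. Since $v(E)\in\calX$, \eqref{2.7} allows us to add a square summable multiple of $\bphi_n$ to the first column, $\bx_n$, of $B_n$ so that $s_n=\det(\bx_n,T_n\bx_{n-1})$ becomes summable. Then
\[
B_n^{-1}T_n(E)B_{n-1}=\begin{pmatrix}1+O(\veps_n)&t_n+O(\veps_n)\\s_n&1+O(\veps_n)\end{pmatrix}\qquad t_n=-\frac{4\Psi_n^2}{R'(E)}
\]

Let $u\in\ell^2$ be real, $e=(J-E)u$, and $\by_n=(f_n,g_n)^t=B_n^{-1}\bu_n$. Put $\eta_n=|e_n|+\veps_n(\|\by_{n-1}\|+\|\by_n\|)$, with a suitable fixed $\veps\in\ell^2$. By \eqref{2.6},
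\begin{equation}\label{3.2}
f_n-f_{n-1}=t_ng_{n-1}+O(\eta_n)\qquad g_n-g_{n-1}=O(\eta_n)
\end{equation}
and
\[
u_ne_n=s_nf_nf_{n-1}+(f_ng_{n-1}-g_nf_{n-1})-t_ng_{n-1}^2+O(\eta_n|g_{n-1}|+\eta_n^2)
\]
The term in parentheses is $(f_n-f_{n-1})(g_n+g_{n-1})-(f_ng_n-f_{n-1}g_{n-1})$. Hence
\[
\langle u,e\rangle=f_0g_0+\sum_n\bigl[t_ng_{n-1}^2+s_nf_nf_{n-1}+O(\eta_n|g_{n-1}|+\eta_n^2)\bigr]
\]
For large $n$, we have $\Psi_n^2+\Psi_{n+1}^2\ge c$, so $cg_{n-1}^2\le\Psi_n^2g_{n-1}^2+2\Psi_{n+1}^2g_n^2+C\eta_n^2$. By \eqref{3.2}, also $\|\by_n-\by_{n-1}\|\le C(|g_{n-1}|+\eta_n)$. Absorbing the cross terms, we find $q\in\ell^1$, independent of $u$, with
\begin{equation}\label{3.3}
R'(E)\langle u,(J-E)u\rangle-C\|(J-E)u\|^2\le\sum_{n\ge0}\bigl(q_n\|\by_n\|^2-c\|\by_n-\by_{n-1}\|^2\bigr)
\end{equation}
where $\by_n=0$ for $n<0$.

The right side is the form of two copies of a discrete Schr\"odinger operator with summable potential. By Hundertmark--Simon \cite{HS}, the square roots of its positive eigenvalues are summable. Since $\|\by\|\asymp\|u\|$, the min-max principle gives the same for $R'(E)(J-E)-C(J-E)^2$. For $x\notin\fre$ near $E$, $R'(E)(x-E)-C(x-E)^2$ is positive and comparable to $\dist(x,\fre)$. This proves (ii).
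\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approach to the Isospectral Torus}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim here is to produce a shadow without knowing (ii). We'll use one half of Yuditskii's theorem. His conclusion is that the exponentially weighted distances from $J^{(n)}$ to $\calT_\fre$ are square summable, which gives the form below.

\begin{theorem}[Yuditskii {\cite[Thm.~1.5 and Rem.~1.7]{Yud}}]\label{T4.1}
Suppose that $\sigma_\ess(J)=\fre$, $\sum_k\dist(x_k,\fre)^{3/2}<\infty$, and
\begin{equation}\label{4.1}
\int_\fre\log w(x)\,|R(x)|^{1/2}\,dx>-\infty
\end{equation}
Then $J$ has a shadow.
\end{theorem}

\begin{theorem}\label{T4.2}
If {\rm(ii$'$)} holds and $\bar A>0$, then $J$ has a shadow.
\end{theorem}

\begin{remark}
The eigenvalue term in the usual sum rule is not known to be finite. We remove it by a summable, energy dependent perturbation that pushes the spectrum into the bands at all the edges at once.
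\end{remark}

\begin{proof}
By (ii$'$), the positive part of $R(J)$ is trace class. So $\sigma_\ess(J)\subset\fre$ and $\sum\dist(x_k,\fre)<\infty$. By Theorem~\ref{T4.1}, it suffices to prove \eqref{4.1}, which also gives $\sigma_\ess(J)=\fre$. Constants below are independent of $n$.

Let $J_n$ be the upper left $n\times n$ corner of $J$. The matrix $R(J_n)$ differs from the corner of $R(J)$ in boundedly many entries, so $R(J_n)\le Q_n$ with $Q_n\ge0$ diagonal and $\tr Q_n\le C$. Pick $\xi_0$ below and $\xi_{\ell+1}$ above $\fre\cup\sigma(J)$. We claim there is a diagonal matrix $V>0$, depending on $n$, with $\tr V\le C$ such that, as forms, for $1\le j\le\ell+1$,
\begin{equation}\label{4.2}
\begin{aligned}
J_n+V&\ge\alpha_j&&\text{on the spectral subspace }\{J_n\ge\xi_{j-1}\}\\
J_n-V&\le\beta_j&&\text{on the spectral subspace }\{J_n<\xi_j\}
\end{aligned}
\end{equation}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[\xi_{j-1},\alpha_j]$, and supported close to that interval. Then $s=\chi\sqrt{(\alpha_j-x)/R}$ is real and smooth, and
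\[
x-\alpha_j+s^2R=(1-\chi^2)(x-\alpha_j)\ge0\qquad x\ge\xi_{j-1}
\]
So $J_n-\alpha_j\ge-s(J_n)Q_ns(J_n)$ on the first subspace. By polynomial approximation, $|s(J_n)_{ik}|\le C(1+|i-k|)^{-2}$. Hence the absolute values of the entries of $s(J_n)Q_ns(J_n)$ have bounded sum. A symmetric matrix is bounded above by the diagonal matrix of its absolute row sums. Treating $\beta_j$ in the same way and adding the resulting diagonal matrices (and $1/n$), we get \eqref{4.2}.

Let $\Delta(z)=C_0\prod_j\bigl(z-\frac12(\alpha_j+\beta_j)\bigr)/P(z)$. Its zeros and poles interlace, so it is a Herglotz function. Take $C_0$ so large that $\Delta(\alpha_j)\le-1$ and $\Delta(\beta_j)\ge1$. For $0\le t\le1$, define
\[
\calP_t(z)=z+t\Delta(z)V-J_n\qquad F_t(z)=\frac{\det\calP_t(z)}{a_1\cdots a_n}
\]
so that $F_0=p_n$. Since $\Ima\calP_t\ge y$ on $\bbC_+$, the zeros of $F_t$ are real, and each entry of $\calP_t^{-1}$ is the Stieltjes transform of a measure of total variation at most $1$. Kolmogorov's weak $L^1$ bound and $d\rho_\fre/dx\in L^{3/2}$ then give
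\begin{equation}\label{4.3}
\int\log^+|(\calP_t^{-1})_{ik}|\,d\rho_\fre\le C
\end{equation}

Next we count the zeros of $F_1$. Between the poles of $\Delta$, the eigenvalues of $\calP_1(x)$ increase with derivative at least $1$. By \eqref{4.2}, $\calP_1(\beta_j)$ has at most $\dim\{J_n\ge\xi_j\}$ negative eigenvalues, and this bounds the number of zeros in $(\beta_j,\xi_j)$. Likewise, there are at most $\dim\{J_n<\xi_j\}$ zeros in $(\xi_j,\alpha_{j+1})$. So each gap contains at most $n$ zeros. For the same reason, there are none outside $[\alpha_1,\beta_{\ell+1}]$.

On the other hand, $F_1$ has a pole of order $n$ at each of $\xi_1,\dots,\xi_\ell$, and $G_\fre$ is maximal there. Since $\int\log|x-x'|\,d\rho_\fre(x)=\log\ca(\fre)+G_\fre(x')$, we obtain
\[
\int\log|F_1|\,d\rho_\fre\le-\log A_n+\log\det(1+C_0V)\le C-\log A_n
\]
By Cramer's rule, $1/F_1=a_n(\calP_1^{-1})_{1n}$. So by \eqref{4.3}, the same bound holds for $\log^+|F_1|$. Let $\phi=|R|^{1/2}$ on $\fre$ and $\phi=0$ elsewhere. Since $\phi\,dx\le C\,d\rho_\fre$ and $\bar A>0$, we conclude that $\int\phi\log|F_1|\,dx\le C$ for infinitely many $n$.

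To return to $F_0$, use
\[
\log|F_1(z)/F_0(z)|=\Real\int_0^1\Delta(z)\tr\bigl(V\calP_t(z)^{-1}\bigr)\,dt
\]
The functions $\phi(x)\Delta(x+iy)$, $0<y<1$, are supported in $\fre$ and uniformly H\"older continuous, so their Cauchy transforms are uniformly bounded. Integrating against $\phi(x)\,dx$ and letting $y\downarrow0$, we get
\[
\biggl|\int\phi\log|F_1/F_0|\,dx\biggr|\le C\tr V\le C
\]
Thus, $\liminf\int\phi\log|p_n|\,dx<\infty$. Finally, take $\zeta_n=i/a_n^2$ in \eqref{1.6}. The fraction there is $a_n^2p_n^2\bigl(1+(\calP_0^{-1})_{nn}^2\bigr)$, so \eqref{4.3} yields \eqref{4.1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Szeg\H{o} Class}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove our first main result.

\begin{theorem}\label{T5.1}
Let $\fre$ be a finite gap set and $J$ any bounded Jacobi matrix. The following are equivalent:
\begin{itemize}
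\item[(a)] $J\in\Sz(\fre)$.
\item[(b)] $R(J)\le\diag(q_n)$ for some $q\in\ell^1$, and $\limsup a_1\cdots a_n/\ca(\fre)^n>0$.
\item[(c)] $J$ has a shadow for which $v(E)\in\ell^1+\partial\ell^2$ at each band edge $E$.
\end{itemize}
When they hold, every shadow has the property in {\rm(c)}.
\end{theorem}

\begin{remarks}
1. Suppose $J$ differs from a fixed $K\in\calT_\fre$ by square summable sequences $\delta a,\delta b$. We can then take $K_n\equiv K$, and (c) says that
\[
\psi_n(E)^2\,\delta b_n+2\psi_n(E)\psi_{n+1}(E)\,\delta a_n
\]
lies in $\ell^1+\partial\ell^2$ for every $E$.

\smallskip
2. (ii$'$) does not imply (ii), even when $\sigma_\ess(J)=\fre$. Take $a_n=e^{-n}$, $b_{2n}=\beta_{\ell+1}+n^{-2}$, and $\{b_{2n-1}\}$ dense in $\fre$. Then (ii$'$) holds, while the $k$th eigenvalue from the top is at least $\beta_{\ell+1}+k^{-2}$.

\smallskip
3. Summability in (b) is optimal. Let $q_n\downarrow0$ with $\sum q_n=\infty$, and take $\delta a_n=0$, $\delta b_n=q_{n+2\ell+2}$ in Remark~1. Then (iii) holds and $R(J)\le C\diag(q_n)$. But the partial sums of $v(E)$ are unbounded, so $J\notin\Sz(\fre)$.
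\end{remarks}

\begin{proof}
(a) $\Rightarrow$ (b). This follows from Theorem~\ref{T1.1} and Theorem~\ref{T3.1} with $H=-R(J)$.

\smallskip
(b) $\Rightarrow$ (c). By Theorem~\ref{T4.2}, there is a shadow; fix any one. Let $f$ be real and finitely supported with $|f_n|\le1$, and put $u=f\Psi$. By \eqref{2.5}, $\|(J-E)u\|\le C(1+\|\partial f\|_2)$. Moreover,
\[
\langle u,(J-E)u\rangle=\sum_nf_n^2v_n(E)-\sum_na_n\Psi_n\Psi_{n+1}(\partial f)_n^2
\]
Since $R(x)-R'(E)(x-E)$ is divisible by $(x-E)^2$, the inequality $\langle u,R(J)u\rangle\le\sum q_nu_n^2$ implies
\begin{equation}\label{5.1}
\kappa_E\sum_nf_n^2v_n(E)\le C(1+\|\partial f\|_2^2)
\end{equation}
In particular, $\kappa_E\sum_{n\le N}v_n(E)$ is bounded above for each $E$. Pick $N_i\to\infty$ with $A_{N_i}\ge c$. By Theorem~\ref{T2.1}, the sum of these quantities over $E$ is bounded below along $N_i$. So each of them is bounded along $N_i$.

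Now let $g$ be real and finitely supported with $\|g\|_\infty\le1$ and $\|\partial g\|_2\le1$. For large $i$, apply \eqref{5.1} with $f_n=((2\pm g_n)/3)^{1/2}$ for $n\le N_i$ and $f_n=0$ afterwards. We get
\[
\biggl|\sum_ng_nv_n(E)\biggr|\le C
\]
By the Hahn--Banach theorem, the functional $(g,\partial g)\mapsto\sum g_nv_n(E)$ extends to $c_0\oplus\ell^2$. The extension is given by some $(s,t)\in\ell^1\oplus\ell^2$, and then $v_n(E)=s_n+t_{n-1}-t_n$ with $t_0=0$.

\smallskip
(c) $\Rightarrow$ (a). Sequences in $\calX$ have bounded partial sums, so Theorem~\ref{T2.1} gives (iii). Theorem~\ref{T3.2} gives (ii), and Theorem~\ref{T1.1} then gives (i).
\end{proof}

\begin{corollary}\label{C5.2}
For any bounded Jacobi matrix, any two of {\rm(i)}, {\rm(ii$'$)}, and {\rm(iii)} imply the remaining one and also {\rm(ii)}.
\end{corollary}

\begin{proof}
It suffices to show that each pair implies $J\in\Sz(\fre)$. For (ii$'$) and (iii), this is Theorem~\ref{T5.1}. If (i) holds, then $\fre\subset\sigma_\ess(J)$, and Jensen's inequality applied to $\int_\fre p_n^2w\,dx\le1$ gives
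\[
\log A_n\ge\sum_{p_n(x)=0}G_\fre(x)-C
\]
Thus $\bar A>0$, and (i) with (ii$'$) gives (b). If (i) and (iii) hold, the sum on the right is bounded. Every point of $\sigma(J)$ is a limit of zeros of $p_n$, so (ii) follows.
\end{proof}

\begin{corollary}\label{C5.3}
If $K_n\in\calT_\fre$ can be chosen with $\sum d_n<\infty$, then $J\in\Sz(\fre)$.
\end{corollary}

\begin{remark}
For constant $K_n$, this is the result of Frank--Simon \cite{FS}. The periodic case goes back to \cite{DKS}. The corollary allows $J$ to approach its limit on the torus arbitrarily slowly.
\end{remark}

\begin{proof}
By \eqref{2.5}, $v(E)\in\ell^1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Szeg\H{o} Condition Alone}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, nothing is assumed about the spectrum off $\fre$, so there is no torus to compare with. Instead, we measure directly how far $J$ is from being reflectionless. For $\phi\in C_c^\infty(\bbR)$, let $\tilde\phi(t)={\rm p.v.}\int\phi(x)(t-x)^{-1}dx$ and
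\begin{equation}\label{6.1}
D_n(\phi)=\begin{pmatrix}\tilde\phi(J)_{n+1,n+1}&a_n\tilde\phi(J)_{n,n+1}-\frac12\int\phi\\[2pt]a_n\tilde\phi(J)_{n,n+1}-\frac12\int\phi&a_n^2\tilde\phi(J)_{nn}\end{pmatrix}
\end{equation}
By \eqref{1.5}, $D_n(\phi)=\lim_{y\downarrow0}\int\phi(x)\Real M_n(x+iy)\,dx$. It vanishes for a two-sided matrix that is reflectionless near the support of $\phi$.

Given $I=[x_I-y_I,x_I+y_I]$, put $z_I=x_I+iy_I$ and $\phi_I(x)=y_I^{-1}\phi((x-x_I)/y_I)$. With $\zeta_n=m_n^+(z_I)$, define
\[
\gamma_n=\frac{y_I}{a_n^2\Ima\zeta_n}\qquad
N_n=\frac1{\sqrt{\Ima\zeta_n}}\begin{pmatrix}1&\Real\zeta_n\\0&\Ima\zeta_n\end{pmatrix}
\]
and
\begin{equation}\label{6.2}
\calQ(I)=\sup_\phi\,\sum_{n=1}^\infty\gamma_n\|N_nD_n(\phi_I)N_n^t\|^2
\end{equation}
The supremum is over real $\phi\in C_c^\infty(-1,1)$ with $\|\phi\|_{C^3}\le1$.

Let $U\subset\bbR$ be bounded, open, and nonempty. Put $\delta(x)=\dist(x,\bbR\setminus U)$, and let $I_x$ be the interval with center $x$ and radius $\delta(x)/4$. We call $\omega\colon U\to(0,\infty)$ an \emph{admissible weight} if $\int_U(1+|\log\delta|)\,\omega\,dx<\infty$ and $C^{-1}\le\omega(x')/\omega(x)\le C$ whenever $|x'-x|\le\delta(x)/2$. Here is our second main result:

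\begin{theorem}\label{T6.1}
Let $J$ be any bounded Jacobi matrix and $\omega$ an admissible weight. Then $\int_U\omega\log w\,dx>-\infty$ if and only if
\begin{equation}\label{6.3}
\inf_na_n>0\qquad\text{and}\qquad\int_U\calQ(I_x)\,\omega(x)\,dx<\infty
\end{equation}
In particular, the Szeg\H{o} condition {\rm(i)} is equivalent to \eqref{6.3} with $U$ the interior of $\fre$ and $\omega=\delta^{-1/2}$.
\end{theorem}

\begin{remarks}
1. The terms of \eqref{6.2} are computed from the Jacobi parameters without taking boundary values. The number $\zeta_n$ is a continued fraction at a nonreal point. Up to an error smaller than any power of $1/L$, the entries of $D_n(\phi)$ are polynomials in the $a_k,b_k$ with $|k-n|\le L$. The criterion is still less explicit than Theorem~\ref{T5.1}, since it involves all scales near the band edges.

\smallskip
2. On a finite gap set, $\delta^s$ is admissible for every $s>-1$. So is the equilibrium density of any compact set $\fre$ with $\int|\log\dist(x,\bbR\setminus\fre)|\,d\rho_\fre<\infty$, since on the interior this density is $\pi^{-2}\int G_\fre(t)(t-x)^{-2}dt$. No Parreau--Widom condition is needed.

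\smallskip
3. The closest earlier results are those of Bessonov--Denisov \cite{BD1,BD2}, who characterize canonical systems whose logarithmic integral over the whole line converges. We borrow from them the comparison of an entropy with a sum over cells of unit intrinsic length. The weights $\gamma_n$ come from Kotani theory \cite{Sim}. Analytic diagonalization with square summable errors, as in Proposition~\ref{P6.5}, was used by Denisov \cite{Den}.
\end{remarks}

We'll compare $\calQ(I)$ with the local entropy
\[
\calK_\lambda(I)=\frac1{|I|}\int_{\lambda I}\log^+\frac{\Ima m(z_I)}{\pi w(x)}\,dx
\]
where $\lambda I$ is the concentric dilate of $I$. Suppose $\inf a_n>0$. Since
\[
y_I(\|J\|+|z_I|)^{-2}\le\Ima\zeta_n\le y_I^{-1}
\]
we have $\sum\gamma_n=\infty$ and $\gamma_n\le\Gamma$, with one $\Gamma$ for all $I\subset U$. The quantities $\gamma_n$, $\calQ(I)$, and $\calK_\lambda(I)$ are unchanged if we replace $J$ by $(J-x_I)/y_I$ and $I$ by $[-1,1]$. So, until the proof of Theorem~\ref{T6.1}, we take $I=[-1,1]$ and $z_I=i$, and \emph{all constants depend only on $\Gamma$}.

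A hat denotes the change of frame by $N_n$:
\[
\hat\bu_n=N_n\bu_n\quad\hat T_n=N_nT_nN_{n-1}^{-1}\quad\hat M_n=N_nM_nN_n^t\quad\hat D_n=N_nD_nN_n^t
\]
Then $\hat M_n$ is given by the last expression in \eqref{1.5}, with $\hat m_n^\pm=(m_n^\pm\mp\Real\zeta_n)/\Ima\zeta_n$ in place of $m_n^\pm$. Note that $\hat m_n^+(i)=i$. We cut $\bbN$ into consecutive finite \emph{cells}, on each of which $1\le\sum\gamma_n\le1+\Gamma$.

Two standard facts about analytic functions will be used repeatedly.
\begin{itemize}
\item[(F1)] If $f$ is analytic with $|f|\le y^{-2}$ on a rectangle in $\bbC_+$ based on an open interval, and $\phi$ is smooth and compactly supported in that interval, then $|\lim_{y\downarrow0}\int\phi(x)f(x+iy)\,dx|\le C\|\phi\|_{C^3}$; see \cite[Thm.~3.1.11]{Hor}.
\item[(F2)] If $f$ is analytic with $|f|\le|y|^{-p}$ on a disk, then $|f|\le C$ on any fixed smaller disk. This holds because $\log|f|$ is subharmonic and $\log|y|$ is locally integrable.
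\end{itemize}

\begin{lemma}\label{L6.2}
For $|z|\le1$, $\|\hat T_n(z)\|\le e^{2\gamma_n}$. At $z=i$,
\begin{equation}\label{6.4}
\|\hat\bu_n^+\|=(1+\gamma_n)^{-1/2}\|\hat\bu_{n-1}^+\|\qquad
\|\hat\bu_n^+\|\,\|\hat\bu_n^-\|\le\sqrt2\,|\det(\bu^+,\bu^-)|
\end{equation}
For $|z|\le5$, $\|\hat M_n(z)\|\le C/|y|$.
\end{lemma}

\begin{proof}
A direct calculation gives $\hat T_n(z)=\left(\begin{smallmatrix}1&\gamma_nz\\0&1\end{smallmatrix}\right)\hat T_n(0)$. Since $\hat T_n(i)$ preserves the line through $(-i,1)^t$, the real unimodular matrix $\hat T_n(0)$ maps that line to the one through $(-i(1+\gamma_n),1)^t$. So $\hat T_n(0)$ is $\diag((1+\gamma_n)^{1/2},(1+\gamma_n)^{-1/2})$ times a rotation. This proves the first claim and the equality in \eqref{6.4}. The inequality follows from $|i+\hat m^-|^2\ge1+|\hat m^-|^2$. It implies $\|\hat M_n(i)\|\le\sqrt2$, and the Herglotz representation gives the last claim.
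\end{proof}

\begin{proposition}\label{P6.3}
$\calQ(I)\le C(1+\calK_2(I))$.
\end{proposition}

\begin{proof}
The idea is that $\hat D_n(\phi)$ is a component of the gradient of $\int\phi\log w\,dx$, and that a step along the gradient cannot raise this integral beyond the bound from Jensen's inequality.

By adding and subtracting a fixed cutoff function, it suffices to bound the sum in \eqref{6.2} for $\phi\ge0$ supported in $[-2,2]$ with $\|\phi\|_{C^3}\le C$. We treat even and odd numbered cells separately. In each of the first $k$ cells of one parity, pick $n_j$ maximizing $\|\hat D_n(\phi)\|$. Pick a real unit vector $\be_j$ for which $\tau_j=\be_j^t\hat D_{n_j}(\phi)\be_j$ has absolute value $\|\hat D_{n_j}(\phi)\|$. By Lemma~\ref{L6.2} and (F1), $|\tau_j|\le C$. We must show that $\sum\tau_j^2\le C(1+\calK_2(I))$.

Write $\be_j^tN_{n_j}=(r_j,s_j)$, and put $\eta_j=r_j\delta_{n_j+1}+s_ja_{n_j}\delta_{n_j}$ and $c_j=r_js_j$. The $\eta_j$ have disjoint supports. So
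\[
\calG_{jl}(z)=\langle\eta_j,G(z)\eta_l\rangle-c_j\delta_{jl}
\]
is a $k\times k$ Herglotz function with $\Ima\calG>0$. By \eqref{1.4},
\[
\calG_{jl}=\frac{(\be_j^t\hat\bu_{n_j}^-)(\be_l^t\hat\bu_{n_l}^+)}{\det(\bu^+,\bu^-)}\quad(j\le l)\qquad\calG_{jj}=\be_j^t\hat M_{n_j}\be_j
\]
A whole cell separates $n_j$ from $n_{j+1}$, so \eqref{6.4} gives
\begin{equation}\label{6.5}
|\calG_{jl}(i)|\le C2^{-|j-l|/2}\qquad|\langle\delta_1,G(i)\eta_j\rangle|\le C2^{-j/2}\sqrt{\Ima m(i)}
\end{equation}
In particular, $\|\calG(i)\|\le C_1$, independently of $k$.

Let $X=\diag(x_j)$ be real, with $\|X\|\le1/(2C_1)$ and all $c_jx_j\ne1$. Set
\[
J^X=J+\sum_j\frac{x_j}{1-c_jx_j}\,\eta_j\eta_j^t
\]
This is a Jacobi matrix, apart from harmless signs, in which $a_{n_j}$ has become $a_{n_j}/(1-c_jx_j)$. If $\eta$ is the matrix with columns $\eta_j$, its resolvent is $G^X=G-G\eta(1+X\calG)^{-1}X\eta^tG$. So \eqref{6.5} implies $\Ima m^X(i)\le C\Ima m(i)$, and hence $\int\phi w^X\,dx\le C\Ima m(i)$.

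The perturbation determinant of $J^X$ relative to $J$ is $\det(1+X\calG)/\prod(1-c_jx_j)$. Cramer's rule for large truncations therefore gives $G^X_{1n}=G_{1n}/\det(1+X\calG)$ for $n>n_k+1$. For such $n$, both matrices obey $\pi w=a_n^2|G_{1n}|^2\Ima m_n^+$ a.e.\ on $\bbR$, with the same $m_n^+$. Thus, $w^X=w/|\det(1+X\calG)|^2$. Using $\log t\le t$, we get
\begin{equation}\label{6.6}
\begin{split}
2\int\phi\log|\det(1+X\calG)|\,dx&=\int\phi\log\frac{\pi w}{\Ima m(i)}\,dx-\int\phi\log\frac{\pi w^X}{\Ima m(i)}\,dx\\
&\ge-C(1+\calK_2(I))
\end{split}
\end{equation}

On the other hand, let $\calG_t=(\calG^{-1}+tX)^{-1}$. On $\bbC_+$, Taylor's formula reads
\[
\log\det(1+X\calG)=\tr(X\calG)-\int_0^1(1-t)\tr\bigl[(X\calG_t)^2\bigr]\,dt
\]
Each $\calG_t$ is Herglotz with $\|\calG_t(i)\|\le2C_1$, so the integral is at most $Cy^{-2}\sum x_j^2$ in absolute value for $|z|\le5$. The left side equals $\log\det\calG-\log\det\calG_1$, which has bounded imaginary part, so it converges in $L^1_{\rm loc}$ as $y\downarrow0$. By (F1),
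\begin{equation}\label{6.7}
\int\phi\log|\det(1+X\calG)|\,dx\le\sum_jx_j\tau_j+C\sum_jx_j^2
\end{equation}
Take $x_j=-\theta\tau_j$, with $\theta$ in a fixed interval $[c,2c]$ of small numbers, chosen so that $c_jx_j\ne1$. Then \eqref{6.6} and \eqref{6.7} give the required bound.
\end{proof}

For the converse, fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac34,\frac34]$, and define
\[
\veps_n^2=\sum_{p\in\bbZ}(1+|p|)^{-8}\|\hat D_n(\chi e^{ipx})\|^2
\]
By \eqref{6.2} and a Fourier expansion,
\begin{equation}\label{6.8}
\sum_n\gamma_n\veps_n^2\le C\calQ(I)\qquad\|\hat D_n(\chi g)\|\le C\veps_n\|g\|_{C^4[-2,2]}
\end{equation}
Let $h_n=\hat m_n^+$ on $\bbC_+$ and $h_n=-\hat m_n^-$ on $\bbC_-$. On both half-planes, $\Ima h_n>0$, and $\hat T_{n+1}$ maps $(-h_n,1)^t$ to a multiple of $(-h_{n+1},1)^t$.

\begin{lemma}\label{L6.4}
There are $\veps_0>0$ and a compact set $W\subset\bbC_+$ with the following property. If $\veps_n\le\veps_0$, there is an analytic function $\tilde h_n\colon\{|z|<\frac12\}\to W$ with
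\begin{equation}\label{6.9}
|h_n(z)-\tilde h_n(z)|\le C\veps_n|y|^{-6}
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\pm\hat M_n$ on $\bbC_\pm$. Then $\Ima F\ge0$, $\det F=-\frac14$, $F(\bar z)=-\overline{F(z)}$, and $h_n=-(F_{12}+\frac12)/F_{22}$. The distributional jump of $F$ across $\bbR$ is $2\hat D_n$. The Cauchy transform
\[
Y(z)=\frac1{\pi i}\,\hat D_n\Bigl(\frac{\chi}{\,\cdot\,-z}\Bigr)
\]
has the same jump on $(-\frac34,\frac34)$, and $\|Y\|\le C\veps_n|y|^{-5}$ for $|z|\le1$ by \eqref{6.8}. So $\tilde F=F-Y$ is analytic in $|z|<\frac34$ (see \cite[Sect.~3.1]{Hor}). By (F2), it is locally bounded there, uniformly over all cases with $\veps_n\le1$.

Consider a limit of such functions $\tilde F$ along any sequence of matrices and sites with $\veps_n\to0$. It inherits the first three properties of $F$, so its value at $0$ is $i$ times a real positive definite matrix. By the minimum principle, its $22$ entry has positive imaginary part throughout the disk. The same then holds for the limit of the $h_n$, which is analytic in the disk and has positive imaginary part at $0$. By compactness, if $\veps_0$ is small, then on $|z|\le\frac12$ we have $|\tilde F_{22}|\ge c$, and $\tilde h_n=-(\tilde F_{12}+\frac12)/\tilde F_{22}$ takes values in a fixed compact subset of $\bbC_+$.

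Finally, $h_n-\tilde h_n=-(Y_{12}+\tilde h_nY_{22})/F_{22}$. The Herglotz function $-1/F_{22}$ is bounded at $i/2$ if $\veps_0$ is small. So $|1/F_{22}|\le C/|y|$, and \eqref{6.9} follows.
\end{proof}

\begin{proposition}\label{P6.5}
$\calK_{1/8}(I)\le C(1+\calQ(I))$.
\end{proposition}

\begin{proof}
In the $j$th cell, pick $n_j$ minimizing $\veps_n$, and let $n_0=0$. From now on, we write $j$ for the subscript $n_j$ on $\veps$, $h$, $\tilde h$, $\hat m^-$, and $\hat\bu^-$. By \eqref{6.8}, $\sum_{j\ge1}\veps_j^2\le C\calQ(I)$. Fix a small $\veps_*$, at most the threshold in Lemma~\ref{L6.4}. Call $j$ \emph{good} if $j\ge1$ and $\veps_j\le\veps_*$. For the other $j$, of which there are at most $C(1+\calQ(I))$, set $\tilde h_j\equiv i$.

Write $f^*(z)=\overline{f(\bar z)}$. On $|z|<\frac12$, the real part of $(\tilde h_j-\tilde h_j^*)/2i$ is at least $c$. So we can define bounded analytic vectors
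\[
\be_j=\biggl(\frac{\tilde h_j-\tilde h_j^*}{2i}\biggr)^{-1/2}\begin{pmatrix}-\tilde h_j\\1\end{pmatrix}\qquad\det(\be_j,\be_j^*)=-2i
\]
By Lemma~\ref{L6.2}, $S_j=\hat T_{n_j}\cdots\hat T_{n_{j-1}+1}$ and its inverse are bounded on this disk. Therefore,
\[
S_j^{-1}\be_j=\sigma_j\be_{j-1}+\nu_j\be_{j-1}^*\qquad\sigma_j\sigma_j^*-\nu_j\nu_j^*=1
\]
with $\sigma_j,\nu_j$ analytic and uniformly bounded.

Let $f_j=\det(\hat\bu_j^-,\be_j)$. On the real axis, $|f_j|\asymp\|\hat\bu_j^-\|$. Moreover,
\begin{equation}\label{6.10}
\frac{f_j}{f_{j-1}}=\sigma_j+\nu_jr_{j-1}\qquad r_j=\frac{f_j^*}{f_j}=\frac{\hat m_j^-+\tilde h_j^*}{\hat m_j^-+\tilde h_j}
\end{equation}
with $r_0=1$. Since $\Ima(\hat m_j^-+\tilde h_j)\ge c$ for $y>0$, $r_j$ is bounded on the upper half-disk, up to the real axis. In particular, $|f_j/f_{j-1}|\le C$ there for every $j$.

Now suppose that $j-1$ and $j$ are both good, and put $\bar\veps=\veps_{j-1}+\veps_j$. The matrix $S_j^{-1}$ maps $(-h_j,1)^t$ to a multiple of $(-h_{j-1},1)^t$. So \eqref{6.9} gives $|\nu_j|\le C\bar\veps|y|^{-12}$ on both half-disks, and by (F2), $|\nu_j|\le C\bar\veps$ for $|z|\le\frac14$. Using \eqref{6.9} at $\bar z$, we also get $|r_{j-1}|\le C\bar\veps y^{-6}$ for $y>0$. If $\veps_*$ is small, then $|\sigma_j|\ge c$ and $|\nu_jr_{j-1}/\sigma_j|\le\frac12$, so
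\[
|\log(1+\nu_jr_{j-1}/\sigma_j)|\le C\bar\veps^2y^{-6}\qquad|z|\le\tfrac14,\quad y>0
\]
Fix $0\le\phi\in C_c^\infty(-\frac16,\frac16)$ equal to $1$ on $[-\frac18,\frac18]$. Fact (F1) holds equally with $y^{-6}$ and the $C^7$ norm, by the same reference. Since $|\sigma_j|^2=1+|\nu_j|^2$ on the real axis, \eqref{6.10} yields
\[
\int\phi\log|f_j/f_{j-1}|\,dx\le C(\veps_{j-1}+\veps_j)^2
\]

Sum over $j$, using the bound $C$ for the remaining terms. Since $\|\hat\bu_0^-\|^2=1/\Ima m(i)$,
\[
\sup_j\int\phi\log\bigl(\Ima m(i)\,\|\hat\bu_j^-\|^2\bigr)\,dx\le C(1+\calQ(I))
\]
But $\|\hat\bu_j^-\|^2$ is exactly the fraction in \eqref{1.6} for $n=n_j$. Hence
\[
\int\phi\log\frac{\Ima m(i)}{\pi w}\,dx\le C(1+\calQ(I))
\]
The negative part of the logarithm contributes at most $\int\phi\,\pi w/\Ima m(i)\,dx\le C$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6.1}]
If $\inf a_n=0$, then $w=0$ a.e.\ by Dombrowski's theorem \cite{Dom}. So suppose $\inf a_n>0$. Propositions~\ref{P6.3} and \ref{P6.5} then hold for all $I_x$ with the same constant. Note that $\calQ(I_x)$ is lower semicontinuous in $x$, and so measurable.

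Since $\delta$ is $1$-Lipschitz and $\omega$ is admissible, Fubini's theorem gives, for $f\ge0$ and fixed $0<\lambda\le2$,
\begin{equation}\label{6.11}
\int_U\biggl(\frac1{|I_x|}\int_{\lambda I_x}f\biggr)\omega(x)\,dx\asymp\int_Uf\omega\,dx
\end{equation}
Both $|\log\Ima m(z_{I_x})|$ and the average of $\log^+w$ over $I_x$ are at most $C+|\log\delta(x)|$. So $\int_U\omega\log^+w\,dx$ is always finite, and \eqref{6.11} with $f=\log^-w$ shows that
\[
\int_U\omega\log w\,dx>-\infty\quad\Leftrightarrow\quad\int_U\calK_\lambda(I_x)\,\omega(x)\,dx<\infty
\]
Proposition~\ref{P6.3} with $\lambda=2$ and Proposition~\ref{P6.5} with $\lambda=\frac18$ now give the two directions.
\end{proof}

\end{document}
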